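\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{prob*}{Problem}

\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\Tw}{Tw}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The isomorphism problem for lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elements below a given element $w$ in the Bruhat order of a Coxeter group form a finite poset. For a Weyl group, it records the closure relations among the cells of a Schubert variety. Different elements, even of different groups, can give isomorphic posets. We determine exactly when this happens, for arbitrary Coxeter groups, and we describe all the isomorphisms. After a canonical truncation of the Coxeter matrix, the poset determines the Coxeter system, and it determines $w$ up to diagram automorphisms and one further operation, which we call partial inversion. This operation reads a reduced word backwards along some edges of the Coxeter graph and forwards along the others.
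\end{abstract}
\maketitle

\section{Introduction}
\numberwithin{equation}{section}

A basic question about the Bruhat order is how much it remembers of the group from which it comes. For an element $w$ of a Coxeter group, let $[1,w]$ denote the \emph{lower interval} of all $x \leq w$. In a Weyl group, this is the poset of Schubert varieties contained in the Schubert variety of $w$. The subject of this paper is the following.

\begin{prob*}
Given elements $w$ and $w'$ of two Coxeter groups, decide when the posets $[1,w]$ and $[1,w']$ are isomorphic, and find all isomorphisms between them.
\end{prob*}

For the Bruhat order on a whole group, the answer is classical. Van den Hombergh \cite{vdH} and Waterhouse \cite{Wat} showed that in an irreducible group of rank at least $3$, the automorphisms of the Bruhat order are generated by inversion and the diagram automorphisms. Newton \cite{New} has classified the isomorphisms between whole parabolic quotients. On the geometric side, Richmond and Slofstra \cite{RS} have classified the Schubert varieties in full Kac--Moody flag varieties up to isomorphism. The poset is a much coarser invariant than the variety. For instance, all products of $n$ distinct simple reflections have the same lower interval, a Boolean lattice.

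Isomorphisms of lower intervals have mostly been studied in connection with Kazhdan--Lusztig polynomials. The work closest to ours is that of du Cloux \cite{dC1,dC2}, who proved that they preserve these polynomials in a class of groups including the finite and affine ones. Delanoy \cite{Del} and Brenti, Caselli, and Marietti \cite{BCM} extended this to all Coxeter groups. Their proofs use special matchings, and do not require a list of the isomorphisms. Our purpose is to give the list.

There are two sources of coincidences. The first is that $w$ may be too short to see the defining relations of its group $W$. For distinct simple reflections $s$, $t \leq w$, let $m_w(s,t)$ be the largest length of an element of $\langle s,t\rangle$ below $w$. Let $\ol W$ be the Coxeter group generated by the simple reflections below $w$, with Coxeter matrix $m_w$. A reduced word for $w$ then defines an element $\ol w \in \ol W$ with the same lower interval \eqref{st:tightening}. We call $(\ol W,\ol w)$ the \emph{tightening} of $(W,w)$.

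The second is more interesting. Let $R$ be a set of edges of the Coxeter graph. Given a word $\bx$ and an edge $e$, write $\bx|_e$ for the word obtained by erasing the letters not in $e$. We call $\bx$ \emph{$R$-invertible} if
\begin{enumerate}
\renewcommand{\theenumi}{I\arabic{enumi}}
\item\label{it:I1}
   for each letter $s$, the edges $\{s,t\}$ such that $sts$ is a subword of $\bx$ all lie in $R$ or all lie outside $R$; and
\item\label{it:I2}
   there is a rearrangement $\bx'$ of $\bx$ such that $\bx'|_e$ is the reverse of $\bx|_e$ for the edges $e \in R$, and $\bx'|_e = \bx|_e$ for the edges $e \notin R$.
\end{enumerate}
Here subwords need not be consecutive. We call $\bx'$ an \emph{$R$-inverse} of $\bx$. Let $W(R)$ be the set of elements of $W$ having an $R$-invertible reduced word.

\begin{thm*}[\ref{st:iota}]
The set $W(R)$ is an order ideal in the Bruhat order, and $\bx \mapsto \bx'$ induces an automorphism $\iota_R$ of the poset $W(R)$.
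\end{thm*}

We call $\iota_R$ a \emph{partial inversion}. It is the identity when $R$ is empty, and it is $x \mapsto x^{-1}$ when $R$ contains every edge. Our main result says that there are no further coincidences.

\begin{thm*}[\ref{st:main}]
Let $w \in W$ and $w' \in W'$ be elements of arbitrary Coxeter groups. Then $[1,w]$ and $[1,w']$ are isomorphic if and only if there are an isomorphism of Coxeter systems $\sigma\colon \ol W \to \ol{W'}$ and a set $R$ of edges of the Coxeter graph of $\ol{W'}$ such that
\[
   \sigma(\ol w) \in \ol{W'}(R) \quad\text{and}\quad \iota_R\bigl(\sigma(\ol w)\bigr) = \ol{w'}.
\]
Every isomorphism is uniquely of the form $\theta \circ \iota_R \circ \sigma$, with $\sigma$ and $R$ as above and $\theta \in \Tw(\ol{w'})$.
\end{thm*}

Here $\Tw(\ol{w'})$ is an explicit elementary abelian $2$-group of automorphisms (\S\ref{ss:twists}), which is trivial in the simply laced case. For example, in the symmetric group $S_6$, the elements
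\[
   w = s_1s_2\,s_5s_4\,s_3\,s_1s_2\,s_5s_4
   \quad\text{and}\quad
   w' = s_1s_2\,s_4s_5\,s_3\,s_1s_2\,s_4s_5
\]
are not related by inversion and the diagram automorphism. Their lower intervals are nevertheless isomorphic, by means of $R = \{\{s_3,s_4\},\{s_4,s_5\}\}$.

To prove the theorem, we
\begin{enumerate}
\item
   tighten, so that both intervals lie in one group and the isomorphism fixes the simple reflections;
\item
   read off $R$ from the action on elements of length $2$, and show that $\iota_R$ is defined on the whole interval; and
\item
   show that an isomorphism fixing the elements of length at most $2$ also fixes the top element.
\end{enumerate}
The truncation in the first step goes back, in essence, to du Cloux, and we claim no novelty for it. The third step starts from a principle familiar from the works cited above, namely that a non-dihedral element is determined by the elements it covers. We do not treat intervals in proper parabolic quotients.

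The paper is organized as follows. In \S\ref{s:prelim} we collect the facts we need on Coxeter groups, and in \S\ref{s:tight} we discuss tightening. In \S\ref{s:inversions} we construct the partial inversions and characterize their domains. In \S\ref{s:isoms} we prove the main theorem. In \S\ref{s:apps} we specialize it to finite and affine groups.

\subsection*{Notation}
Throughout, $(W,S)$ is a Coxeter system with Coxeter matrix $m$, length function $\ell$, and Bruhat order $\leq$. An \emph{edge} is a pair $\{s,t\} \subset S$ with $3 \leq m(s,t) \leq \infty$, and we then call $s$ and $t$ \emph{neighbors}. We write $W_J$ for the subgroup generated by $J \subset S$, and $S(x) := \{\, s \in S \mid s \leq x \,\}$ for the \emph{support} of $x$. A \emph{factor} of a word is a consecutive subword, and a \emph{run} is a maximal factor all of whose letters are equal. A \emph{braid move} replaces a factor $sts\dotsm$ of length $m(s,t)$ by $tst\dotsm$, and it is a \emph{commutation} if $m(s,t) = 2$.

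\section{Preliminaries}\label{s:prelim}
\numberwithin{equation}{subsection}

\subsection{Standard facts}
We shall use the following results. For the first four, see \cite[\S1.4, \S2.2, Lem.~2.7.3, Thm.~3.3.1]{BB}. The fifth is \cite[Thm.~3.2]{BCM}.
\begin{enumerate}
\renewcommand{\theenumi}{B\arabic{enumi}}
\item\label{it:subword}
   If $\bx$ is a reduced word for $x$, then $[1,x]$ is the set of elements represented by subwords of $\bx$, and also the set represented by reduced subwords. It is graded by $\ell$.
\item\label{it:lifting}
   If $x \leq y$ and $ys < y$, then $xs \leq y$. If moreover $xs > x$, then $x \leq ys$.
\item\label{it:thin}
   An interval of length $2$ has exactly two middle elements.
\item\label{it:tits}
   Any two reduced words for an element are connected by braid moves. A word fails to be reduced exactly when braid moves can produce a factor $ss$ in it.
\item\label{it:K32}
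   Two distinct elements cover at most two common elements.
\end{enumerate}

We also use two elementary observations. First, two words that are rearrangements of each other are connected by commutations if and only if they have the same restriction to every edge. This is the projection lemma for partially commutative words. To see the ``if'' part, let $s$ be the initial letter of one word. The first $s$ in the other word is preceded only by letters commuting with $s$, so we may move it to the front, cancel it, and use induction.

Second, let $F$ be a set of vertices in a finite acyclic directed graph. Call $F$ \emph{convex} if no directed path leaves $F$ and returns to it. In this case $F$ is consecutive in some linear extension. Indeed, we may list first the vertices outside $F$ from which $F$ can be reached, then $F$, and then the rest.

\subsection{Covering relations}

\begin{lem}\label{st:coatoms}
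If $\#S(x) \geq 3$, then $x$ covers at least three elements.
\end{lem}

\begin{proof}
Suppose that $x$ covers at most two elements. We show, by descending induction on $k < \ell(x)$, that $[1,x]$ has at most two elements of length $k$. Suppose this is known for $k+1 < \ell(x)$. An element of length $k$ in $[1,x]$ lies below one of length $k+2$. So by \eqref{it:thin} there are two elements of length $k+1$, and both cover it. Now \eqref{it:K32} gives the assertion for $k$. Taking $k = 1$, we get $\#S(x) \leq 2$.
\end{proof}

Let $w$, $w' \in W$. We call an isomorphism $\varphi\colon [1,w] \to [1,w']$ \emph{normalized} if it fixes each $s \in S(w)$. Such a $\varphi$ preserves lengths and supports.

\begin{lem}\label{st:fixed}
Let $\varphi$ be normalized, and let $x \leq w$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
   If $\varphi$ fixes three elements covered by $x$, then it fixes $x$.
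\item
   If $\#S(x) \geq 3$ and $\varphi$ fixes all elements shorter than $x$, then it fixes $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \eqref{it:K32}, applied to $x$ and $\varphi(x)$. Part (ii) then follows from \eqref{st:coatoms}.
\end{proof}

\subsection{Double cosets}

\begin{lem}\label{st:double_coset}
Let $K \subset S$, and let $y \in W$ have support disjoint from $K$. Let $L$ be the set of elements of $K$ that commute with every element of $S(y)$. Then $y$ is the unique shortest element of $W_KyW_K$. Every element of this double coset is uniquely of the form $cyd$ with $c$, $d \in W_K$ and $c$ shortest in $cW_L$, and then
\[
   \ell(cyd) = \ell(c) + \ell(y) + \ell(d).
\]
\end{lem}

\begin{proof}
The element $y$ has no left or right descent in $K$. So the statement, with $K \cap yKy^{-1}$ in place of $L$, is the usual normal form in a parabolic double coset \cite[\S2]{BKPST}. Clearly $L \subset K \cap yKy^{-1}$. Conversely, suppose that $ky = yk'$ with $k$, $k' \in K$. Comparing supports gives $k = k'$. If $k$ had a neighbor $j \in S(y)$, we would have $kj \leq ky = yk$. This is impossible by \eqref{it:subword}, since $yk$ has a reduced word in which $k$ occurs only at the end.
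\end{proof}

\section{Tight elements}\label{s:tight}

\subsection{The Coxeter matrix of an interval}\label{ss:matrix}
Recall the integers $m_w(s,t)$, defined in the introduction for distinct $s$, $t \in S(w)$. They satisfy $2 \leq m_w(s,t) \leq m(s,t)$. They depend only on the poset $[1,w]$: the set $S(w)$ is its set of atoms, and $m_w(s,t)$ is the largest rank of an element lying above no atoms other than $s$ and $t$.

We say that $w$ is \emph{tight} if $S(w) = S$ and $m_w = m$. In this case each $W_{\{s,t\}}$ is finite and contained in $[1,w]$.

\subsection{Tightening}
Fix $w \in W$, and let $\ol W$ be the Coxeter group on $S(w)$ with matrix $m_w$. If a braid move in $s$ and $t$ applies to a reduced word for some $x \leq w$, then $m_w(s,t) = m(s,t)$. So by \eqref{it:tits}, all reduced words for $x$ represent the same element $\ol x \in \ol W$. It follows that
\begin{equation}\label{disp:bar}
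   \ol{xs} = \ol x s \quad\text{whenever $s \in S$ and $x$, $xs \leq w$}.
\end{equation}

\begin{prop}\label{st:tightening}
The map $x \mapsto \ol x$ is an isomorphism $[1,w] \to [1,\ol w]$, and $\ol w$ is tight.
\end{prop}

\begin{proof}
We first show that $\ell(\ol x) = \ell(x)$, by induction on $\ell(x)$. We may assume that $\ell(x) \geq 2$. Let $s$ and $t$ be the last two letters of a reduced word for $x$. Write $x = vd$, with $d \in W_{\{s,t\}}$ and $v$ shortest in $xW_{\{s,t\}}$. Then $\ell(d) \geq 2$, so that $vs$, $vt < x$. By induction, $\ol v$ has length $\ell(v)$, while $\ol vs$ and $\ol vt$ have length $\ell(v)+1$. Hence $\ol v$ is shortest in $\ol v\ol W_{\{s,t\}}$. Since $d \leq w$, we have $\ell(d) \leq m_w(s,t)$, and so $\ell(\ol d) = \ell(d)$. Thus $\ol x = \ol v\,\ol d$ has length $\ell(v) + \ell(d) = \ell(x)$.

Now let $y \leq w$. By \eqref{disp:bar}, a subword of a reduced word for $y$ that represents $x$ in $W$ represents $\ol x$ in $\ol W$. So by \eqref{it:subword}, our map carries $[1,y]$ onto $[1,\ol y]$.

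We next show that it is injective on $[1,y]$, by induction on $\ell(y)$. Let $ys < y$, and let $x_1$, $x_2 \leq y$ have the same image. By \eqref{it:lifting} and \eqref{disp:bar}, the elements $x_1s$ and $x_2s$ also lie below $y$ and have the same image. Since lengths are preserved, $s$ is a right descent of both $x_i$ or of neither. Replacing $x_i$ by $x_is$ if necessary, we may assume the latter. Then $x_1$, $x_2 \leq ys$, and $x_1 = x_2$ by induction.

Thus the map is a bijection that takes each $[1,y]$ onto $[1,\ol y]$, which is to say an isomorphism. The element $\ol w$ is tight by \S\ref{ss:matrix}.
\end{proof}

\begin{eg}
In type $B_3$, with $m(s_0,s_1) = 4$ and $m(s_1,s_2) = 3$, the tightening of $s_2s_1s_0s_1s_2s_1$ is the longest element in type $A_3$.
\end{eg}

\section{Partial inversions}\label{s:inversions}
In this section $W$ is arbitrary, and we fix a set $R$ of edges. By the projection lemma, $R$-invertibility is unaffected by commutations, and the $R$-inverses of a word form a single commutation class. Moreover, if $\bx'$ is an $R$-inverse of the $R$-invertible word $\bx$, then $\bx'$ is $R$-invertible with $R$-inverse $\bx$.

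\subsection{The graph of a word}
Let $\bx = s_1 \dotsm s_l$ be a word, not necessarily reduced. We say that an edge $\{s,t\}$ is \emph{inner at $s$} if $sts$ is a subword of $\bx$. If an edge $e$ is not inner at its endpoint $s$, then all occurrences of $s$ lie in one run of $\bx|_e$.

Assume that $\bx$ satisfies \eqref{it:I1}. Call a letter $s$ \emph{reversed} if some edge in $R$ is inner at $s$. We define a directed graph $G(\bx)$ on the set of positions $\{1,\dotsc,l\}$. Two positions $i < j$ are joined if $s_i$ and $s_j$ are equal or are neighbors. The arrow is $j \to i$ if $s_i = s_j$ is reversed or if $\{s_i,s_j\} \in R$, and it is $i \to j$ otherwise. For $R = \emptyset$, this graph defines the heap of $\bx$ in the sense of Viennot \cite{Vie}.

\begin{lem}\label{st:graph}
Suppose that $\bx$ satisfies \eqref{it:I1}.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
   For each edge $e$, the arrows totally order the positions with letters in $e$. Up to reordering the positions within the runs of $\bx|_e$, this is the decreasing order if $e \in R$, and the increasing order if $e \notin R$.
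\item
   The word $\bx$ is $R$-invertible if and only if $G(\bx)$ is acyclic. In this case every linear extension of $G(\bx)$ spells an $R$-inverse $\bx'$.
\item
   In this case, every subword of $\bx$ is $R$-invertible, and has an $R$-inverse that is a subword of $\bx'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $e \in R$, the arrows agree with the decreasing order, except between occurrences of a letter $s$ that is not reversed. If $e \notin R$, they agree with the increasing order, except between occurrences of a letter $s$ that is reversed. In both cases $e$ is not inner at $s$, by definition in the first case and by \eqref{it:I1} in the second. So the occurrences of $s$ form a single run, and the arrows merely turn this run around.

(ii) By (i), a linear extension spells an $R$-inverse. Conversely, let $\bx'$ be an $R$-inverse. For each letter $s$, match its occurrences in $\bx$, taken in the order given by the arrows, with its occurrences in $\bx'$, taken from left to right. This puts a total order on the positions of $\bx$. On the positions with letters in an edge $e$, this order and the order in (i) spell the same word, and they agree on the occurrences of each letter. Hence they coincide. So all arrows point forward, and $G(\bx)$ is acyclic.

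(iii) Condition \eqref{it:I1} passes to subwords. By (i), the restriction of a linear extension to the positions of a subword spells an $R$-inverse of that subword.
\end{proof}

\subsection{Braid moves}
We now show that passing to the $R$-inverse is compatible with the relations in $W$.

\begin{lem}\label{st:factor}
Let $\bx$ be $R$-invertible. Let $f$ be a factor of $\bx$ which is either of the form $ss$, or an alternating word of length at least $3$ in the two letters of an edge. Then the set $F$ of positions of $f$ is convex in $G(\bx)$.
\end{lem}

\begin{proof}
A position $i \notin F$ lies on the same side of all the positions in $F$. So for each letter $c$, the arrows between $i$ and the occurrences of $c$ in $F$ all point the same way.

Suppose that a directed path leaves $F$ from an occurrence of $c$, passes through positions $i,\dotsc,i'$ outside $F$, and returns to an occurrence of $c'$. Then every occurrence of $c$ in $F$ has an arrow to $i$, and $i'$ has an arrow to every occurrence of $c'$ in $F$. If $c = c'$, we obtain a directed cycle. If $c \neq c'$, then by (\ref{st:graph})(i) the arrows order $F$ so as to spell an alternating word of length at least $3$. Hence some occurrence of $c'$ in $F$ has an arrow to some occurrence of $c$ in $F$, and we again obtain a directed cycle. Both cases contradict (\ref{st:graph})(ii).
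\end{proof}

\begin{lem}\label{st:braid}
Let $\bx$ be $R$-invertible, and let $\by$ be obtained from $\bx$ by a braid move. Then $\by$ is $R$-invertible, and the $R$-inverses of $\bx$ and $\by$ are connected by braid moves.
\end{lem}

\begin{proof}
We may assume that the move is not a commutation. Say that it applies to the factor $f$, whose letters form the edge $e$. We make two observations.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
   If $e$ is not inner at $c \in e$ in $\bx$, then $c$ occurs only once in $\bx$. Indeed, $f$ must then have length $3$ with $c$ in the middle, and any other occurrence of $c$ would make $e$ inner at $c$.
\item
   Let $e' \neq e$ be an edge. If $e'$ is disjoint from $e$, then $\by|_{e'} = \bx|_{e'}$. Otherwise these words differ only in the length of the run that meets $f$, and this length stays positive.
\end{enumerate}

By (b), each edge other than $e$ is inner at the same endpoints in $\bx$ and in $\by$. Suppose that $e$ is inner at $c$ in $\by$ but not in $\bx$. By (a), no edge is inner at $c$ in $\bx$, so $e$ is the only edge inner at $c$ in $\by$. This proves \eqref{it:I1} for $\by$.

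By \eqref{st:factor}, there is a linear extension of $G(\bx)$ in which the positions of $f$ are consecutive. Let $\bx'$ be the word it spells. By (a) and the proof of (\ref{st:graph})(i), the positions with letters in $e$ appear in exactly decreasing order if $e \in R$, and in exactly increasing order if not. In particular, the positions of $f$ spell the reverse of $f$ or $f$ itself, respectively. Apply the braid move to this factor of $\bx'$, and call the result $\by'$.

Then $\by'$ is a rearrangement of $\by$, and its restriction to $e$ is as required in \eqref{it:I2}. For an edge $e' \neq e$, the runs of $\bx|_{e'}$ and $\bx'|_{e'}$ correspond by (\ref{st:graph})(i), and the two braid moves change the lengths of corresponding runs by the same amount. So $\by'$ is an $R$-inverse of $\by$.
\end{proof}

\subsection{The partial inversion}

\begin{thm}\label{st:iota}
Let $x \in W(R)$. Then every reduced word for $x$ is $R$-invertible, and the $R$-inverses of these words are reduced words for a single element $\iota_R(x)$. The set $W(R)$ is an order ideal, and $\iota_R$ is an automorphism of the poset $W(R)$ whose square is the identity.
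\end{thm}

\begin{proof}
By \eqref{it:tits} and \eqref{st:braid}, every reduced word $\bx$ for $x$ is $R$-invertible, and the $R$-inverses $\bx'$ all represent one element. If $\bx'$ were not reduced, then braid moves would turn it into a word with a factor $ss$. By \eqref{st:braid}, this word would be $R$-invertible, with $R$-inverses connected to $\bx$ by braid moves. By \eqref{st:factor}, one of those $R$-inverses would have a factor $ss$. This is impossible, as $\bx$ is reduced.

So $\iota_R$ maps $W(R)$ to itself, and its square is the identity. By \eqref{it:subword} and (\ref{st:graph})(iii), if $y \leq x$, then $y \in W(R)$ and $\iota_R(y) \leq \iota_R(x)$.
\end{proof}

The map $\iota_R$ fixes the simple reflections. For an edge $e = \{s,t\}$, it interchanges $st$ and $ts$ if $e \in R$, and it fixes both if $e \notin R$.

\subsection{The domain of the partial inversion}
In this subsection we describe $W(R)$ in terms of the Bruhat order. If $q$ and $r$ are distinct neighbors of $t$, then the word $tqrt$ is reduced by \eqref{it:tits}. We say that $x$ \emph{links} the edges $\{t,q\}$ and $\{t,r\}$ if $tqrt \leq x$ or $trqt \leq x$.

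\begin{prop}\label{st:criterion}
An element $x$ lies in $W(R)$ if and only if
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
   $x$ does not link an edge in $R$ to an edge outside $R$; and
\item
   every product of distinct simple reflections that lies below $x$ is in $W(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are necessary by \eqref{st:iota} and \eqref{it:I1}. Conversely, assume them, and let $\bx$ be a reduced word for $x$. If two edges $\{t,q\}$ and $\{t,r\}$ are inner at $t$, then $q$ and $r$ both occur between the first and last $t$. So $x$ links these edges. Hence (i) implies \eqref{it:I1}.

Suppose that $G(\bx)$ has a directed cycle, and take a shortest one. It has no chord, since a chord in either direction would give a shorter directed cycle. We claim that its letters are distinct. For a cycle of length $3$, this follows from (\ref{st:graph})(i) and the fact that the arrows totally order the occurrences of each letter. For a longer cycle, note that two positions with the same letter are joined to each other and to the same other positions, which would produce a chord.

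So the positions on the cycle form a subword $\by$ with distinct letters. The graph $G(\by)$ is the subgraph of $G(\bx)$ on these positions, so $\by$ is not $R$-invertible. By \eqref{st:iota}, this contradicts (ii). Hence $G(\bx)$ is acyclic and $x \in W(R)$.
\end{proof}

\begin{eg}
Condition (ii) does not follow from (i). If $r$, $s$, $t$ are pairwise neighbors and $R = \{\{r,t\}\}$, then $G(rst)$ is a directed triangle.
\end{eg}

\section{Isomorphisms of lower intervals}\label{s:isoms}

\subsection{Twists}\label{ss:twists}
Let $w$ be tight, let $e$ be an edge with label $m(e) \geq 4$, and put $K := S \smallsetminus e$. We call $e$ \emph{detached} in $w$ if $w \in W_KW_eW_K$. By \eqref{st:double_coset}, $w$ is then a length-additive product $axb$ with $a$, $b \in W_K$ and $x \in W_e$. Since $w$ is tight, $x$ is the longest element of $W_e$.

The dihedral group $W_e$ has two elements of each length $k$ with $0 < k < m(e)$, and any two elements of different lengths are comparable. So the automorphisms $\psi$ of the poset $W_e$ that fix the elements of length at most $2$ form a group $(\ZZ/2\ZZ)^{m(e)-3}$. Such a $\psi$ preserves supports. Hence by \eqref{st:double_coset}, the formula
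\[
   \theta_\psi(cyd) := c\,\psi(y)\,d, \qquad c,d \in W_K,\quad y \in W_e,
\]
gives a well-defined length-preserving permutation of $W_KW_eW_K$. If $v = cyd$ is length-additive, then by \eqref{it:subword},
\[
   [1,v] = \{\, c_1y_1d_1 \mid c_1 \leq c,\ y_1 \leq y,\ d_1 \leq d \,\}.
\]
So $\theta_\psi$ carries $[1,v]$ onto $[1,\theta_\psi(v)]$. If $e$ is detached, then $\theta_\psi$ fixes $w$, and it therefore restricts to an automorphism of $[1,w]$. This automorphism equals $\psi$ on $W_e$, and it fixes every element whose support does not contain $e$.

We let $\Tw(w)$ be the group generated by these automorphisms, and we call its elements \emph{twists}. By \eqref{st:fixed}, a twist is determined by its restrictions to the subgroups $W_{\{s,t\}}$. Hence
\[
   \Tw(w) \cong \prod_{e \text{ detached}} (\ZZ/2\ZZ)^{m(e)-3}.
\]

When an edge is not detached, we can find the following elements below $w$.

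\begin{lem}\label{st:trapped}
Let $w$ be tight, let $e$ be an edge that is not detached, and let $3 \leq k < m(e)$. Then there are $q \in S \smallsetminus e$ and nonempty words $u$, $v$ in the letters of $e$, such that $uv$ is alternating of length $k$, such that $uqv \leq w$, and such that one of the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item
   We can write $e = \{s,t\}$ so that $q$ is a neighbor of $t$ and commutes with $s$, the word $u$ ends in $t$, and $v$ begins with $st$.
\item
   The letter $q$ is a neighbor of both letters of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bw$ be a reduced word for $w$, and let $F$ be the set of positions with letters in $e$. If $F$ were convex in the heap of $\bw$, then commutations would make it consecutive, and $e$ would be detached. So there is a directed path in the heap from an occurrence of some $c \in e$, through positions $i,\dotsc,i'$ outside $F$, to an occurrence of some $c' \in e$.

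We claim that some position outside $F$, with letter $q$ say, has an occurrence of a neighbor of $q$ in $e$ on each side of it. If not, then all occurrences of $c$ precede $i$, and all occurrences of $c'$ follow $i'$. Then $c \neq c'$ and $c'c \nleq w$, contrary to tightness.

By tightness again, $\bw|_e$ has at least $m(e) \geq 4$ runs. Choose one position from each run, as follows. If $q$ is a neighbor of both letters of $e$, include the first and last positions of $F$. If $q$ has only the neighbor $t$ in $e$, include the first and last occurrences of $t$, which lie in different runs. The chosen positions spell an alternating word of length greater than $k$, and $q$ has a neighbor among them on each side.

Since $k \geq 3$, we can select $k$ consecutive chosen positions that retain this last property. Together with $q$, they form a subword of $\bw$. It has the required form, after commuting $q$ past an $s$ if necessary in case (A).
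\end{proof}

\subsection{Elements of length two}\label{ss:length2}
In this subsection and the next, $w \in W$ is tight and $\varphi\colon [1,w] \to [1,w']$ is a normalized isomorphism. For each edge $\{s,t\}$, the map $\varphi$ permutes the two elements $st$ and $ts$. Let $R$ be the set of edges for which it interchanges them.

\begin{lem}\label{st:tqrt}
If $q$ and $r$ are distinct neighbors of $t$ and $tqrt \leq w$, then $\varphi(tqrt)$ equals $tqrt$ or $trqt$.
\end{lem}

\begin{proof}
A reduced word for $\varphi(tqrt)$ has length $4$ and involves exactly the letters $t$, $q$, $r$. So just one letter is repeated. The word has all of $tq$, $qt$, $tr$, $rt$ as subwords. Hence the repeated letter lies in both $\{t,q\}$ and $\{t,r\}$, so it is $t$, and $q$ and $r$ lie between its two occurrences.
\end{proof}

\begin{prop}\label{st:in_domain}
We have $w \in W(R)$.
\end{prop}

\begin{proof}
We check the conditions of \eqref{st:criterion}. Let $y \leq w$ be a product of distinct simple reflections. Then $\varphi(y)$ has the same length and support as $y$, so it is a product of the same reflections in some order. If $s$ precedes its neighbor $t$ in a reduced word for $y$, then $st \leq y$, and so $\varphi(st) \leq \varphi(y)$. Thus the order of $s$ and $t$ is changed in $\varphi(y)$ exactly when $\{s,t\} \in R$. A reduced word for $\varphi(y)$ therefore verifies \eqref{it:I2}, and \eqref{it:I1} is vacuous. This proves (ii).

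Now suppose that $tqrt \leq w$, with $q$ and $r$ distinct neighbors of $t$. By \eqref{st:tqrt}, $\varphi(tqr)$ is represented by a subword of $tqrt$ or $trqt$ containing each letter once. In this subword, $t$ precedes both of $q$ and $r$ or follows both. By the previous paragraph, $\{t,q\}$ and $\{t,r\}$ both lie outside $R$ or both lie in $R$. This proves (i).
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{st:rigidity}
If $\varphi$ fixes all elements of length at most $2$, then $w' = w$ and $\varphi \in \Tw(w)$.
\end{prop}

\begin{proof}
After precomposing $\varphi$ with a twist, we may assume that it is the identity on $W_e$ for every detached edge $e$. We must then show that $\varphi$ fixes every element.

Suppose not, and let $k \geq 3$ be the least length of an element that is moved. By (\ref{st:fixed})(ii), the support of such an element is an edge $e$. Then $k < m(e)$, and $\varphi$ interchanges the two elements of length $k$ in $W_e$. In particular $e$ is not detached. Take $u$, $q$, $v$ as in \eqref{st:trapped}, and put
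\[
   d := uv \quad\text{and}\quad z := uqv.
\]
We apply \eqref{st:double_coset} with $K = e$ and $y = q$. Here $L = \{s\}$ in case (A), and $L = \emptyset$ in case (B). So $uqv$ is in normal form. Hence $\ell(z) = k+1$ and $d \leq z$.

\emph{Case 1: $k = 3$.} We can name the letters of $e$ so that $d = tst$ and $q$ is a neighbor of $t$. Then $z$ is $tqst$ or $tsqt$, and by \eqref{st:tqrt} so is $\varphi(z)$. On the other hand, $sts = \varphi(d) \leq \varphi(z)$. This is impossible, since $m(e) \geq 4$ and $s$ occurs only once in these words.

\emph{Case 2: $k \geq 4$.} If $\ell(v) \geq 2$, as always holds in case (A), consider the three words obtained from $uqv$ by deleting the first letter of $u$, the first letter of $v$, or the last letter of $v$. If $\ell(v) = 1$, delete instead the first letter of $u$, the last letter of $u$, or the letter $v$. The three words are again in normal form, so they represent three distinct elements of length $k$ covered by $z$.

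In each of them, the letters other than $q$ form two alternating words of total length $k-1 \geq 3$. So each has support $e \cup \{q\}$. By (\ref{st:fixed})(ii) all three are fixed by $\varphi$, and by (\ref{st:fixed})(i) so is $z$. Hence $\varphi(d) \leq z$. But by \eqref{it:subword}, $d$ is the only element of length $k$ in $W_e$ below $z$. This contradicts $\varphi(d) \neq d$.
\end{proof}

\subsection{The classification}
We can now prove the main result. By \eqref{st:tightening}, the theorem in the introduction is equivalent to the following statement about tight elements.

\begin{thm}\label{st:main}
Let $w \in W$ and $w' \in W'$ be tight. Consider the triples $(\sigma,R,\theta)$ consisting of
\begin{itemize}
\item
   an isomorphism of Coxeter systems $\sigma\colon W \to W'$;
\item
   a set $R$ of edges for $W'$ such that $\sigma(w) \in W'(R)$ and $\iota_R(\sigma(w)) = w'$; and
\item
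   a twist $\theta \in \Tw(w')$.
\end{itemize}
Then $(\sigma,R,\theta) \mapsto \theta \circ \iota_R \circ \sigma$ is a bijection from the set of such triples to the set of poset isomorphisms $[1,w] \to [1,w']$.
\end{thm}

\begin{proof}
Each triple gives an isomorphism, by \eqref{st:iota} and \S\ref{ss:twists}. The isomorphism determines $\sigma$ by its action in length $1$, then $R$ by its action in length $2$, and then $\theta$.

Conversely, let $\varphi\colon [1,w] \to [1,w']$ be an isomorphism. By tightness and \S\ref{ss:matrix}, its restriction to the atoms preserves the Coxeter matrices. So this restriction extends to an isomorphism of Coxeter systems $\sigma$. Identifying $W$ with $W'$ by means of $\sigma$, we may assume that $\varphi$ is normalized.

Define $R$ as in \S\ref{ss:length2}. By \eqref{st:in_domain}, $w \in W(R)$. The element $\iota_R(w)$ is tight by \S\ref{ss:matrix}, and the isomorphism
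\[
   \theta := \varphi \circ \iota_R\colon [1,\iota_R(w)] \to [1,w']
\]
fixes all elements of length at most $2$. By \eqref{st:rigidity}, $\iota_R(w) = w'$ and $\theta \in \Tw(w')$. Finally, $\varphi = \theta \circ \iota_R$.
\end{proof}

\section{Finite and affine groups}\label{s:apps}
For a tight element $w$, consider the equivalence relation on edges generated by the pairs that $w$ links. We call its classes the \emph{linking classes} of $w$. By \eqref{st:criterion}, if $w \in W(R)$, then $R$ is a union of linking classes. In particular, if there is only one class, then the only partial inversions defined at $w$ are the identity and $x \mapsto x^{-1}$.

\subsection{Forests}
The Coxeter graph of a tightening is a subgraph of the original graph. So the following applies to the tightening of every element of a finite Coxeter group, or of an irreducible affine group not of type $\widetilde A_n$ with $n \geq 2$.

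\begin{cor}
Suppose that the Coxeter graph of $W$ is a forest, and let $w$, $w' \in W$ be tight. Then $\iota_R(w)$ is defined for every union $R$ of linking classes of $w$. The posets $[1,w]$ and $[1,w']$ are isomorphic if and only if $w'$ is the image of one of these elements under a diagram automorphism.
\end{cor}

\begin{proof}
If $\by$ has distinct letters, then $G(\by)$ is an orientation of a subgraph of the Coxeter graph, so it is acyclic. Thus (\ref{st:criterion})(ii) always holds. Now apply \eqref{st:main}, noting that $\iota_{\sigma(R)} \circ \sigma = \sigma \circ \iota_R$.
\end{proof}

\subsection{Affine groups}

\begin{cor}
Let $W$ be an irreducible affine Coxeter group with $\#S \geq 3$. For all but finitely many $w \in W$, every isomorphism from $[1,w]$ to a lower interval in $W$ is given by $x \mapsto \sigma(x)$ or by $x \mapsto \sigma(x)^{-1}$, for a diagram automorphism $\sigma$.
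\end{cor}

\begin{proof}
The subgroups $W_J$ with $J \neq S$ are finite. So there is an $N$ such that every reduced word of length $N$ involves every letter. Let $M \geq 4$ be at least as large as all the $m(s,t)$. A reduced word of length at least $MN$ contains every word of length $M$ as a subword. Hence an element of length at least $MN$ is tight, and it links any two edges with a common endpoint. As the Coxeter graph is connected, it has a single linking class.

It also has no detached edge. Indeed, every edge can be written as $\{s,t\}$ so that $t$ has another neighbor $q$. If this edge were detached, then the element would have a reduced word with no $q$ between two $t$'s, and it would not lie above $tqst$. Now apply \eqref{st:main}.
\end{proof}

\subsection{Symmetric groups}

\begin{cor}
The number of isomorphism classes of lower Bruhat intervals in $S_n$ is $(\tfrac14 + o(1))\,n!$ as $n \to \infty$.
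\end{cor}

\begin{proof}
Let $n \geq 4$ and $2 \leq i \leq n-2$. By the tableau criterion \cite[Thm.~2.6.3]{BB}, we have $s_is_{i-1}s_{i+1}s_i \leq w$ if and only if at least two of $w(1),\dotsc,w(i)$ exceed $i$. The proportion of permutations for which this fails for some $i$ is at most
\[
   \sum_{i=2}^{n-2} \bigl(1 + i(n-i)\bigr)\binom{n}{i}^{-1} = O(1/n).
\]

Every other $w$ is tight and has a single linking class. If $w' \in S_n$ has an isomorphic lower interval, then the matrix $m_{w'}$ is of type $A_{n-1}$, so $w'$ is tight too. By \eqref{st:main}, $w'$ then lies in the orbit of $w$ under the group of order $4$ generated by inversion and conjugation by the longest element $w_0$. Conversely, all elements of this orbit have isomorphic lower intervals.

The orbit has four elements unless $w^2 = 1$, or $(w_0w)^2 = 1$, or $w$ commutes with $w_0$. These exceptions number $o(n!)$.
\end{proof}

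\begin{thebibliography}{BKPST}

\bibitem[BB]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, New York, 2005.

\bibitem[BCM]{BCM}
F.~Brenti, F.~Caselli, and M.~Marietti, \emph{Special matchings and Kazhdan--Lusztig polynomials}, Adv. Math. \textbf{202} (2006), 555--601.

\bibitem[BKPST]{BKPST}
S.~Billey, M.~Konvalinka, T.~K. Petersen, W.~Slofstra, and B.~Tenner, \emph{Parabolic double cosets in Coxeter groups}, Electron. J. Combin. \textbf{25} (2018), no.~1.

\bibitem[dC1]{dC1}
F.~du Cloux, \emph{An abstract model for Bruhat intervals}, European J. Combin. \textbf{21} (2000), 197--222.

\bibitem[dC2]{dC2}
F.~du Cloux, \emph{Rigidity of Schubert closures and invariance of Kazhdan--Lusztig polynomials}, Adv. Math. \textbf{180} (2003), 146--175.

\bibitem[D]{Del}
E.~Delanoy, \emph{Combinatorial invariance of Kazhdan--Lusztig polynomials on intervals starting from the identity}, J. Algebraic Combin. \textbf{24} (2006), 437--463.

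\bibitem[H]{vdH}
A.~van den Hombergh, \emph{About the automorphisms of the Bruhat-ordering in a Coxeter group}, Indag. Math. \textbf{36} (1974), 125--131.

\bibitem[N]{New}
J.~Newton, \emph{Classifying quotients on Coxeter groups by isomorphism in Bruhat order}, arXiv:2303.06619.

\bibitem[RS]{RS}
E.~Richmond and W.~Slofstra, \emph{The isomorphism problem for Schubert varieties}, arXiv:2103.08114.

\bibitem[V]{Vie}
G.~X. Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, Combinatoire \'enum\'erative, Lecture Notes in Math., vol.~1234, Springer, Berlin, 1986, pp.~321--350.

\bibitem[W]{Wat}
W.~C. Waterhouse, \emph{Automorphisms of the Bruhat order on Coxeter groups}, Bull. London Math. Soc. \textbf{21} (1989), 243--248.

\end{thebibliography}

\end{document}
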